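\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\Att}{\operatorname{Att}}
\newcommand{\tX}{\widetilde X}

\title{Finitely generated maximal subgroups of hyperbolic\\ one-relator and free-by-cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Finite Generation Problem of Margulis and Soifer for hyperbolic one-relator groups: such a group has a finitely generated maximal subgroup of infinite index exactly when it is non-cyclic and has Euler characteristic zero. In particular, almost every two-generator one-relator group has such a subgroup. So does every hyperbolic group $F_n\rtimes\Z$. On the way we prove that the latter groups are virtually mapping tori of expanding graph immersions, and we obtain a completion theorem for non-compact local isometries of cube complexes. Some questions are listed at the end.
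\end{abstract}

\section{Introduction}

Margulis and Soifer \cite{MS} proved that a finitely generated linear group has a maximal subgroup of infinite index unless it is virtually solvable. Akhmedov and Mahmudov \cite{AM} recently obtained the same dichotomy for one-relator groups. These proofs give no control over the number of generators of the maximal subgroup. Whether it can be finitely generated is {\bf the Finite Generation Problem}, which goes back to Margulis and Soifer (see \cite{GG,GGS}). Question 1 of \cite{AM} asks for a single one-relator group in which this happens.

A maximal subgroup of infinite index is profinitely dense, so it cannot be finitely generated if the ambient group is subgroup separable. This excludes free groups, surface groups and hyperbolic 3-manifold groups. Some hyperbolic examples were obtained from the Rips construction by Gelander and Glasner \cite{GG}. We show that among two-generator one-relator groups such subgroups are the rule, and we settle the hyperbolic case completely.

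\begin{thm}\label{one}
A hyperbolic one-relator group has a finitely generated maximal subgroup of infinite index if and only if it is a non-cyclic group $\langle a,b\mid w\rangle$, where $w\ne1$ is not a proper power.
\end{thm}

This is deduced from the next theorem. A group is \emph{free-by-cyclic} if it maps onto $\Z$ with a free kernel, possibly of infinite rank.

\begin{thm}\label{two}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group which is virtually free-by-cyclic. Then $\Gamma$ has a finitely generated maximal subgroup $M$ of infinite index if and only if $\chi(\Gamma)=0$. In that case $M$ can be chosen so that $\Gamma$ induces every even finitary permutation of $\Gamma/M$, and hence acts highly transitively.
\end{thm}

Thus every hyperbolic group $F_n\rtimes\Z$, $n\geq2$, has such a subgroup, whatever its monodromy. In particular none of these groups is subgroup separable. Kudlinska \cite{Ku} had shown, using asymmetry of the Bieri--Neumann--Strebel invariant, that a random group of deficiency one fails to be subgroup separable with positive probability.

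Theorem \ref{one} in full generality uses the recent preprint \cite{OA} on virtual specialness. Theorem \ref{two} does not, and neither does the case of $C'(1/6)$ relators. So, independently of \cite{OA}, \emph{a random two-generator one-relator group has a finitely generated maximal subgroup of infinite index with probability tending to $1$.}

\medskip

The actions that we build resemble those of Houghton's groups \cite{Ho}: the Schreier graph is a finite graph with finitely many periodic rays attached. A ray is described by a character of a finite index subgroup. It contributes only finitely many generators to the stabilizer when the character comes from an ascending HNN extension. A fibration is of no use here, since its ray can only continue to a full line. We need extensions which are strictly ascending in a strong sense.

\begin{thm}\label{three}
Every hyperbolic group $F_n\rtimes\Z$, $n\geq2$, has a finite index subgroup which is the fundamental group of the mapping torus of an expanding immersion of a finite graph.
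\end{thm}

The rays must then be joined by a compact piece. There is an obstruction in first cohomology, the index character from Cornulier's theory of near actions \cite{Co}. Proposition \ref{complete} shows that for convex rays over a hyperbolic cube complex it is virtually the only obstruction. This is a non-compact counterpart of the Haglund--Wise completion \cite{HW}, and its proof glues along a hierarchy in the manner of Agol \cite{Ag}.

Section 2 treats the case $\chi\neq0$, and Section 3 proves the completion theorem. Sections 4 and 5 prove Theorem \ref{three}, with enough control to cancel the obstruction. Section 6 assembles the maximal subgroup.

\section{The case of non-zero Euler characteristic}

\begin{prop}\label{negative}
Let $\Gamma$ be hyperbolic and virtually free-by-cyclic, with $\chi(\Gamma)\ne0$. Then no finitely generated subgroup of infinite index is maximal.
\end{prop}

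\begin{proof}
Suppose that $H$ is such a maximal subgroup, and let $G\le\Gamma$ be free-by-cyclic of finite index. By Linton \cite[Theorem 1.1]{Li}, $G$ is hyperbolic relative to a family of mapping tori of finitely generated free groups, and all its finitely generated subgroups are relatively quasiconvex. The peripheral subgroups are proper because $\chi(G)\ne0$. A relatively quasiconvex subgroup with full limit set has finite index \cite{Ya}, and the Bowditch boundary is an equivariant quotient of $\partial G=\partial\Gamma$. Hence the limit set of $H$ is not all of $\partial\Gamma$.

By maximality, $H$ contains the maximal finite normal subgroup of $\Gamma$, so we may assume that this subgroup is trivial. Non-trivial elements then have nowhere dense fixed sets in $\partial \Gamma$. As $H$ acts properly discontinuously off its limit set, some non-empty open set $\Omega$ is disjoint from $h\Omega$ for all $1\ne h\in H$. Let $g_1,g_2$ be high powers of independent loxodromic elements with fixed points in $\Omega$. Ping-pong gives $\langle H,g_1,g_2\rangle=H*\langle g_1\rangle*\langle g_2\rangle$, so $H<\langle H,g_1\rangle<\Gamma$, a contradiction.
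\end{proof}

\section{Completing non-compact cores}

Distances in cube complexes are measured in the 1-skeleton, and hyperplanes of a universal cover are called \emph{walls}. Let $X$ be a compact non-positively curved cube complex whose components have hyperbolic fundamental groups. We use three standard facts. The convex hull of a quasiconvex subset of $\tX$ lies within bounded distance of it \cite{Ha}. Quasiconvex subgroups are separable \cite{Ag,HW}. Each quasiconvex subgroup is malnormal in a finite index subgroup \cite{HrW}.

Call $X$ \emph{clean} if its hyperplanes are coloured so that, for each colour, the union $Y$ of the hyperplanes of that colour has an embedded carrier $Y\times[0,1]$, and distinct walls of that colour have trivially intersecting stabilizers. By the facts above, $X$ has a clean finite regular cover. Finite covers and locally convex subcomplexes of a clean complex are clean, with the induced colouring.

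\begin{defn}
A \emph{core} over $X$ is a local isometry $C\to X$ which is an isomorphism on the links of all but finitely many vertices. The complex $C$ may be infinite and disconnected.
\end{defn}

Lifting an edge loop of $X$ to $C$ gives a bijection between two cofinite subsets of a fibre. The \emph{flux} of the loop is the number of points outside the domain minus the number outside the range. It is additive and is unchanged by finite modifications of $C$. It vanishes on null-homotopic loops, so it is a class in $H^1(X;\Z)$. A subcomplex is \emph{cofinite} if it omits finitely many cells. A cofinite subcomplex of a covering space has zero flux.

A locally convex subcomplex of a covering $O\to X$ is \emph{$R$-separated} if the components of its preimage in the universal cover of each component of $O$ are more than $R$ apart. Each component of a core $C$ embeds in the cover associated with its fundamental group. Taking $R$-fold cubical neighbourhoods there, we get a core $C^{+R}$ in which $C$ is cofinite. If $C^{+R}$ embeds in $O$, then $C$ is $R$-separated in $O$.

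\begin{lem}\label{attach}
Let $X$ be clean and let $Y$ be the union of the hyperplanes of one colour. There are constants $R_0,\lambda$ with the following property. Let $C\to X$ be a core, let $C_Y$ be a union of hyperplanes of $C$ over $Y$, and let $O\to Y$ be a covering in which $C_Y$ is cofinite and $R$-separated, $R\ge R_0$. Put $D=C\cup(O\times[0,1])$.

Then the universal cover of each component of $D$ embeds in $\tX$ with quasiconvex image. It is a tree of \emph{pieces}, which cover components of $C$, and carriers of walls. Two distinct pieces, or two carriers not attached to a common piece, are at distance at least $R/\lambda-\lambda$. Finally, $D$ is cofinite in a core with the same fundamental groups.
\end{lem}

\begin{proof}
There is a bound $m$ on the number of walls which cross two distinct carriers over $Y$. Indeed, the gate projections of the carriers to each other span a product region. If they are long, they are close together by hyperbolicity, and by cocompactness the two stabilizers intersect non-trivially.

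Pieces and carriers map isomorphically to convex subcomplexes of $\tX$. Join two vertices of $\widetilde D$ by a path $y_0c_0y_1\cdots c_{k-1}y_k$ following the tree. Here $c_i$ is a geodesic in a piece, and $y_i$ is a shortest path in a carrier between the two adjacent pieces, or between an endpoint and the adjacent piece. The paths $y_0,y_k$ may be absent, and the other $y_i$ are longer than $R$.

If two convex subcomplexes meet, the gate projection of one to the other is their intersection. Hence $y_ic_i$ and $c_iy_{i+1}$ are geodesics in $\tX$. A wall crossed twice by $y_ic_iy_{i+1}$ therefore crosses two distinct carriers, and there are at most $m$ such walls. So our path is an $R$-local $(1,2m)$-quasigeodesic. For $R\ge R_0$ it is a $(\lambda,\lambda)$-quasigeodesic. This gives quasiconvexity and the distance bound.

Enlarging $R_0$, two vertices with the same image must be joined by a path with $k\le1$. Such a path is a geodesic or has its ends in two disjoint carriers, so the map is injective. Now divide the convex hull of $\widetilde D$ by the fundamental group. This adds finitely many cells, since the hull is within bounded distance and $D$ is a covering near all but finitely many vertices.
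\end{proof}

In the next statement a finite cover $X'\to X$ has constant positive degree but may be disconnected.

\begin{prop}\label{complete}
Let $X$ be clean and let $C\to X$ be a core with zero flux. Then for some finite cover $X'\to X$, the complex $C\times_XX'$ is a cofinite subcomplex of a covering space of $X$.
\end{prop}

\begin{proof}
If $X'$ works, so does $X'\times_XX''$ for every finite cover $X''$. Suppose that $V\subset X$ is locally convex and that $V'$ works for a core over $V$. By separability, $X$ has a finite cover $X_1$ whose restriction $V_1$ is such that $V'\times_VV_1$ is a union of copies of $V_1$. So the restriction of a finite cover of $X$, namely copies of $X_1$, works as well. Pulling back along a finite cover multiplies the flux by the degree. We may therefore do so finitely many times, and we keep the same notation.

We induct on the number of colours. If there are none, then $X$ is discrete and $C$ is a covering. Otherwise let $Y$ be the union of the hyperplanes of one colour, and put $V=X\setminus(Y\times(0,1))$. Both $Y\cong Y\times\{0\}$ and $V$ are locally convex and use fewer colours.

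Let $C_Y$ be the preimage of $Y$ in $C$. Then $C_Y^{+R_0}$ is a core over $Y$ with zero flux. After a pullback, it is cofinite in a covering $O\to Y$. By Lemma \ref{attach}, $C\cup(O\times[0,1])$ is cofinite in a core. The part of this core over $V$ has zero flux. After another pullback, it is cofinite in a covering $Z\to V$.

The complex $Z\cup(O\times[0,1])$ contains $C$ as a cofinite subcomplex. It fails to be a covering of $X$ only along the components of the preimages of $Y\times\{0\}$ and $Y\times\{1\}$ to which nothing has been attached. These components avoid the vertices where $C$ is already a covering. So they form compact coverings $S_0$ and $S_1$ of $Y$.

Consider the graph whose vertices are the components of $V$ and whose edges are the components of $Y$. The cochain $\deg S_0-\deg S_1$ on this graph represents the flux, so it is a coboundary. By adding to $Z$ copies of components of $V$, we can make it zero. Finally, pull back along a finite regular cover of $X$ whose restriction $Y'$ trivializes $S_0$ and $S_1$. Over each component of $Y$, both $S_0$ and $S_1$ become the same number of copies of $Y'$. Joining them by products gives the required covering.
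\end{proof}

\section{Closed orbits in free-by-cyclic groups}

In this section and the next, $X$ is clean and connected, $G_0=\pi_1X$ is of the form $F_n\rtimes\Z$ with $n\geq2$, and $G$ is a finite index subgroup of $G_0$. The walls of colour $c$ are dual to a $G_0$-tree $T_c$, in which no non-trivial element fixes two edges. Every non-trivial element has a geodesic axis in $\tX$, and so is hyperbolic on some $T_c$.

\medskip\noindent{\bf Suspensions.}
Let $\Sigma(G)\subset H^1(G;\mathbb R)\setminus\{0\}$ be the Bieri--Neumann--Strebel invariant \cite{BNS}, an open set. An epimorphism $\omega:G\to\Z$ lies in it exactly when $G=\langle F,t\rangle$ with $\omega(t)=1$, $F\le\ker\omega$ finitely generated, and $t^{-1}Ft\le F$. We call $F$ a \emph{base}. A rational class is \emph{fibred} if $\pm\omega\in\Sigma(G)$, which means that its kernel, the \emph{fibre}, is finitely generated. By Sikorav's theorem \cite{Si}, $\omega\in\Sigma(G)$ if the homology of $G$ vanishes over the Novikov ring of series along which $\omega\to+\infty$.

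Feighn and Handel \cite{FH} proved that a finitely generated subgroup of an ascending HNN extension of a free group, of any rank, is either a free subgroup of the kernel or has an aspherical presentation $\langle t,A,B\mid t^{-1}at=w_a,\ a\in A\rangle$. Here $A$ and $B$ are finite subsets of the kernel, the $w_a$ are words in $A\cup B$, and the character is positive on $t$. The Euler characteristic is then $-|B|$. A \emph{suspension} is a finitely generated non-cyclic subgroup of Euler characteristic zero.

\begin{lem}\label{base}
Let $\omega\in\Sigma(G)$ be rational. Then every base is free, and $\omega|_P\in\Sigma(P)$ for every suspension $P\le G$. The same holds with a suspension in place of $G$.
\end{lem}

\begin{proof}
(Compare \cite{GMSW}.) A base is finitely presented by \cite{FH}. If it is not free, one of its one-ended Grushko factors is conjugated into itself by an element on which $\omega>0$. The resulting ascending HNN extension is one-ended and simply connected at infinity \cite{Mi}. This is impossible for a finitely presented group of cohomological dimension at most 2. So the base is free, and the presentation above applies to $P$, with $B=\emptyset$.
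\end{proof}

Fix a fibred class $\varphi$ on $G$, with fibre $F$. It is fibred on every suspension, and all monodromies are atoroidal. A suspension is \emph{minimal} if every suspension in it has finite index. By Mutanguha \cite{Mu1}, this is equivalent to irreducibility of the monodromy, and hence to its full irreducibility. Every suspension contains a minimal one, for instance one whose fibre has least rank.

\medskip\noindent{\bf Orbit sets.}
Given a finite directed graph with a map to a $K(G,1)$, the elements of $G$ represented up to conjugacy by closed directed paths form an \emph{orbit set}. Orbit sets are closed under finite unions, inversion, and intersection with finite index subgroups. Positivity of a class on an orbit set can be tested on the finitely many simple cycles.

If a class is positive on an orbit set, it grows linearly along directed paths, which therefore lift to uniform quasigeodesics. We say that $g$ \emph{follows} $h$ if the axis of $g$ stays, for a sufficiently long time, uniformly close to the axis of a conjugate of $h$ and runs in the same direction. The pigeonhole principle gives the following.

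\begin{itemize}
\item[(F)] A lifted directed path that runs along the axis of $h$ for long enough contains a subpath from a node $v$ to $h^kv$, $k\ge1$. In particular, if no positive power of $h$ is in the orbit set, then no element of the orbit set follows $h$.
\end{itemize}

Let $f:\Theta\to\Theta$ be a graph map representing the monodromy $y\mapsto t^{-1}yt$. Its \emph{transition graph} has a node for each vertex and each edge of $\Theta$. There is an arrow $v\to f(v)$ for each vertex, and an arrow $e\to e'$ for each occurrence of $e'^{\pm1}$ in $f(e)$. This graph maps to the mapping torus, and the elements of its orbit set are the \emph{closed orbits} of $f$. They are the elements that translate some directed line of the lifted transition graph forwards.

We take $f$ to be a relative train track map \cite{BH}. For a minimal suspension $P$ we take an expanding irreducible train track map. Its iterates lift to such maps for the finite index subgroups of $P$. Dowdall, Kapovich and Leininger \cite[Meta-Theorem I]{DKL} proved:

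\begin{itemize}
\item[(D)] For minimal $P$, the component of $\Sigma(P)$ containing $\varphi|_P$ is the rational polyhedral cone of classes that are positive on all closed orbits.
\end{itemize}

Two elements are \emph{commensurable} if they have conjugate non-zero powers. \emph{Almost every} means outside finitely many commensurability classes. For $\varphi(g)\ne0$, let $\Att(g)\subset\partial F$ be the set of attracting periodic points of $y\mapsto g^{-1}yg$. Since fixed subgroups are trivial, every periodic point is attracting or repelling \cite{GJLL}. So for $g$ in a suspension with fibre $A$, the corresponding set for that suspension is $\Att(g)\cap\partial A$.

\begin{lem}\label{att}
For almost every $g$ with $\varphi(g)>0$, one of the following holds.
\begin{enumerate}
\item[(i)] $|\Att(g)|=1$, and no power of $g$ is a closed orbit of $f$.
\item[(ii)] $|\Att(g)|=2$, the element $g$ is a closed orbit, and exactly one directed line is invariant under a power of $g$. The line $L_g\subset\widetilde\Theta$ joining the points of $\Att(g)$ is a generic leaf of an attracting lamination.
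\end{enumerate}
The same holds in every suspension.
\end{lem}

\begin{proof}
By the index inequality of \cite{GJLL}, $|\Att(g)|\le2$ for almost every $g$. We also discard the finitely many classes given by cycles of vertices and by non-exponential strata.

Let $h$ be the lift to $\widetilde\Theta$ of the iterate of $f$ determined by $g$. Suppose that no power of $h$ has a fixed point. Then each power moves all points towards a single end, which is its only attracting fixed point. This is (i).

Otherwise a power of $g$ preserves a directed line. Replacing $h$ by a power, the line gives an edge $e$ in an exponential stratum $H_r$ that occurs in the interior of $h(e)$. The tightened paths $h^k(e)$ exhaust an $r$-legal line with attracting ends. This line is $L_g$, and it is a generic leaf \cite[\S3.1]{BFH2}. A second directed line would give a second edge $e'$ of $L_g$, also in $H_r$, whose images exhaust $L_g$. But distinct $H_r$-edges of an $r$-legal line have images with no $H_r$-edge in common. So the directed line is unique, and $g$ itself preserves it.
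\end{proof}

\begin{lem}\label{concat}
Let $P$ be minimal, with train track map $f$. There are closed orbits of $f$, in infinitely many commensurability classes of $G$, which contain a given directed path of edges and follow $P$-conjugates of finitely many given closed orbits. If $P$ fixes no vertex of $T_c$, they can be taken hyperbolic on $T_c$.
\end{lem}

\begin{proof}
The part of the transition graph spanned by the edges of $\Theta$ is strongly connected, and it carries a power of every closed orbit. Its lift to the universal cover is connected. Indeed, two edges forming a taken turn lie in the image of a common edge, and the local Whitehead graphs are connected \cite[\S2]{BFH1}. Hence the directed loops at one node generate $P$. In particular two of them, $p$ and $q$, do not commute. If all these loops are elliptic on $T_c$, then so is $P$, by Serre's lemma.

Concatenate $p^kq^k$, the given path, and the $k$-th powers of the given cycles, using fixed connecting paths. Include a cycle that is hyperbolic on $T_c$ if there is one. In that case the axis of the resulting element crosses walls of colour $c$ for large $k$, so the element is hyperbolic on $T_c$. A translate of the axis of a fixed element cannot run along the distinct axes of both $p$ and $q$ for arbitrarily long times. So each commensurability class occurs for only finitely many $k$.
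\end{proof}

\begin{lem}\label{finite}
There are finitely many minimal suspensions in $G$ up to conjugacy and commensurability. For almost every $g$ with $\varphi(g)\ne0$, if a power of $g$ lies in a minimal suspension with fibre $A$, then $\Att(g)\subset\partial A$, and this suspension is unique up to commensurability.
\end{lem}

\begin{proof}
Let $P,P'$ be minimal, with fibres $A,A'$. We make two observations.

(a) If $\partial A\cap\partial A'\ne\emptyset$ and some $g\notin F$ normalizes $A$ and $A'$, then $P$ and $P'$ are commensurable. Indeed, $A\cap A'$ is non-trivial and finitely generated. A power of $g$ lies in $P\cap P'$, since a suspension has finite index in the normalizer of its fibre. Together they generate a suspension in $P\cap P'$.

(b) Suppose that every finite subpath of a leaf $L_g$ lifts to the Stallings graph of $A'$. By compactness, both ends of $L_g$ lie in the boundary of an $F$-conjugate of $A'$. Only finitely many conjugates have this property, and a power of $g$ permutes them. So a power of $g$ normalizes each of them.

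There are finitely many attracting laminations, and every subpath of a generic leaf occurs in both ends of every generic leaf of the same lamination \cite[\S3.1]{BFH2}. Let $g\in P$ satisfy Lemma \ref{att} both in $G$ and in $P$. Then $\Att(g)$ meets $\partial A$. If $\Att(g)$ has two points, then (b) applies with $A'=A$, and (a) shows that both points lie in $\partial A$.

By Lemma \ref{concat}, every minimal $P$ contains such a $g$ with two attracting points. If $g\in P$ and $g'\in P'$ give leaves of the same lamination, then (b) and (a) show that $P$ is commensurable with a conjugate of $P'$. This proves finiteness. Consequently only finitely many classes of elements were excluded above, for $\varphi$ and for $-\varphi$. Uniqueness follows from (a).
\end{proof}

The next lemma has no analogue for hyperbolic 3-manifolds. From now on $f_+$ and $f_-$ denote maps chosen for $\varphi$ and $-\varphi$.

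\begin{lem}\label{asym}
Let $P$ be minimal, with train track maps $f_\pm$. After possibly exchanging the signs, $f_+$ has a closed orbit $g$ such that no power of $g$ is a closed orbit of $f_-$.
\end{lem}

\begin{proof}
If the forward limit $\mathbb R$-trees of $f_+$ and $f_-$ were both geometric, the monodromy would be induced by a surface homeomorphism \cite{Gu,HM}. It is atoroidal, so we may assume that the tree of $f_-$ is not geometric. By Coulbois and Hilion \cite{CH1,CH2}, the tree $\mathcal T$ of $f_+$ is then of Levitt type. Thus the continuous map $\mathcal Q^2$ from the dual lamination of $\mathcal T$ to the completion of $\mathcal T$ sends compact sets to totally disconnected sets. The dual lamination contains the attracting lamination of $f_-$. The group $P$ acts on $\mathcal T$ by homotheties, and $\mathcal Q^2$ is equivariant.

Suppose that every closed orbit of $f_+$ has a power which is a closed orbit of $f_-$. Fix an edge $e$ in the universal cover of the graph of $f_+$. It maps onto an arc of $\mathcal T$. By Lemma \ref{concat}, there is a dense set of periodic points $x\in e$ whose closed orbits $g$ are such that $g$ and $g^{-1}$ satisfy Lemma \ref{att}. The image of $x$ is the unique fixed point of $g$ in the completion of $\mathcal T$, so it equals $\mathcal Q^2(L_{g^{-1}})$.

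The directed lines of $g$ and $g^{-1}$ are uniform quasigeodesics with the same ends. Their nodes at the height of $e$ are therefore uniformly close. The first node is $e$ and the second is an edge of $L_{g^{-1}}$. So all the leaves $L_{g^{-1}}$ lie in a compact set. The image of this set contains an arc, a contradiction.
\end{proof}

\begin{defn}
A minimal suspension is \emph{good} for $\varphi$ if it has an element $\gamma$ such that $\gamma^{-1}$ is a closed orbit of its map $f_-$, while no power of $\gamma$ is a closed orbit of its map $f_+$.
\end{defn}

By Lemma \ref{concat} and (F), such a $\gamma$ can be chosen outside any finitely many commensurability classes, and hyperbolic on any given $T_c$ on which the suspension is not elliptic. By Lemma \ref{att}, goodness means that infinitely many classes have $\varphi(\gamma)>0$, $|\Att(\gamma)|=1$ and $|\Att(\gamma^{-1})|=2$. So it does not depend on $f_\pm$, and it is invariant under conjugation and commensurability.

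\section{Characters of finite index subgroups}

We now deform a class, in a finite cover, until it vanishes on selected closed orbits while staying positive on all others. Separating periodic orbits homologically by means of specialness is an idea used by Liu \cite{Liu} for 3-manifolds. Here it has to be done in all lifts of several subgroups at once.

\begin{prop}\label{peak}
Let $T=T_c$, and let $\varphi\in H^1(G;\Q)$ be positive on an orbit set $\cO$. Let $P_1,\dots,P_n$ be suspensions. Let $K_i\le P_i$ be $\langle a_i^N\rangle$ or $\langle a_i^N,b_i^N\rangle$, where $a_i,b_i$ are hyperbolic on $T$ with distinct axes and $N$ is sufficiently large. For every $R$ there are a finite index subgroup $G'\le G$ and a $G'$-invariant family of \emph{active} cosets $xK_i$, $x\in G$, such that:
\begin{enumerate}
\item[(1)] every left coset of $P_i$ contains an active coset of $K_i$, and distinct active cosets are more than $R$ apart;
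\item[(2)] every family $u$ of homomorphisms $u_i:K_i\to\Q$ determines, linearly, a class $\hat u\in H^1(G';\Q)$ which vanishes on the elements elliptic on $T$ and satisfies $\hat u(xkx^{-1})=u_i(k)$ on $G'\cap xK_ix^{-1}$ whenever $xK_i$ is active;
\item[(3)] for $u_i=\varphi|_{K_i}$, the class $\theta=\varphi-\hat u$ is positive on every element of $\cO\cap G'$ that does not stabilize an active coset.
\end{enumerate}
\end{prop}

By (2), $\theta$ vanishes on the stabilizers of active cosets.

\begin{proof}
Each $P_i$ has finitely many orbits of edges in its minimal subtree of $T$, and this subtree has infinitely many ends. In each orbit fix nine edges, no three of which lie on a line. For large $N$, the group $K_i$ is quasiconvex in $G$ and acts freely on $T$. Moreover its minimal subtree $T_i$ meets any ball of a prescribed radius inside a union of two lines. So a translate of $T_i$ contains at most four edges from any of our sets of nine. Fix such an $N$, and increase $R$ as needed below.

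\emph{Step 1: units.} Let $\widetilde C_i$ be the convex hull of the $K_i$-orbit of a vertex of $\tX$ lying over $T_i$. It is $K_i$-cocompact. The walls of colour $c$ that cross it are the edges of $T_i$, and each meets it in a finite set. By residual finiteness we may embed each hyperplane of colour $c$ of $K_i\backslash\widetilde C_i$ in its own finite cover of a hyperplane of $G\backslash\tX$, with arbitrarily large separation.

Lemma \ref{attach} gives a quasiconvex subgroup $L_i\geq K_i$ acting cocompactly on a tree $U_i\subset\tX$ of pieces and carriers. Its pieces are as far apart as we wish, and two of its walls within distance $2R$ are attached to a common piece. The $L_i$-orbits of its walls correspond to the edges of $K_i\backslash T_i$. So a cocycle on this graph representing $u_i$ gives $L_i$-invariant weights on the walls of $U_i$. Choose these cocycles linearly in $u_i$ and independently of $R$.

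We call the translates $xU_i$, indexed by the cosets $xL_i$, \emph{units}. By separability of the $L_i$, there is a finite index normal subgroup $G_1\le G$ such that every $g\in G_1$ with $d(gU_i,U_i)\le3R$ lies in $L_i$.

\emph{Step 2: choosing active units.} Enumerate all the double cosets $G_1h_jP_{i(j)}$. Put $V_j=h_jU_{i(j)}$ and $Q_j=G_1\cap h_jP_{i(j)}h_j^{-1}$. Every $G_1$-orbit of edges of $T$ has a dual character of $G_1$. Suitable weights on $G_1V_j$ give a character that is non-zero on $Q_j$. Hence some edge in the minimal subtree of $Q_j$ has a dual character that is non-zero on $Q_j$. The same is true for its translates by $h_jP_{i(j)}h_j^{-1}$, because this group normalizes $G_1$ and $Q_j$.

Consider the nine chosen edges among these translates. We may assume that their walls are within $R$ of each other. Those which belong to $G_1V_k$, for a given $k$, are attached to a single piece, so there are at most four of them. Thus one of the nine belongs to neither $G_1V_j$ nor $G_1V_k$.

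Combining two dual characters, we get for each pair $\{j,k\}$ an integral character $\eta_{jk}$ of $G_1$ that is non-zero on $Q_j$ and on $Q_k$. It comes from an equivariant Lipschitz integer function on the vertices of $\tX$, also written $\eta_{jk}$, which is constant on each unit in $G_1V_j\cup G_1V_k$.

Choose distinct large primes $p_{jk}$, and let $G'$ be the kernel of $G_1\to\prod\Z/p_{jk}$. Declare $gV_j$, $g\in G_1$, \emph{active} if for every $k\neq j$
\[
\eta_{jk}(gV_j)\equiv 0\ \text{ when } j<k,\qquad \eta_{jk}(gV_j)\equiv\lfloor p_{jk}/2\rfloor\ \text{ when } j>k \pmod{p_{jk}}.
\]
Distinct active units are more than $3R$ apart. The active cosets are those that index the pieces of active units. By the Chinese remainder theorem $Q_j$ maps onto $\prod_{k\neq j}\Z/p_{jk}$. So for every $g\in G_1$ some $gqV_j$ with $q\in Q_j$ is active. This proves (1). The weights on the walls of active units define a $G'$-invariant cocycle on $T$, whose class $\hat u$ satisfies (2).

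\emph{Step 3: positivity.} Represent $\varphi$, $\hat u$ and $\theta$ by equivariant functions on the vertices of $\tX$. All constants in this step are independent of $R$. Let $\sigma$ be an axis of $g\in\cO\cap G'$. By the Morse lemma, $\varphi$ increases by at least $\kappa\ell-\kappa'$ along every segment of $\sigma$ of length $\ell$, where $\kappa>0$.

Group the crossings of $\sigma$ with walls of active units into clusters, separated by gaps longer than $R$. Any three consecutive walls of a cluster are attached to a common piece, and two walls determine the piece. So all walls of a cluster are attached to one piece. If there are no crossings, then $\theta(g)=\varphi(g)>0$. If a cluster is infinite, it is the only one, and $g$ stabilizes its piece and the corresponding coset.

Otherwise consider a cluster $W_1,\dots,W_k$. For $1<l<k$, the gate projections of $W_{l-1}$ and $W_{l+1}$ to the carrier of $W_l$ have bounded diameter, as in Lemma \ref{attach}, and they meet the piece. The crossing point on $W_l$ lies on a geodesic between them. It is therefore within bounded distance of the piece. On the piece, $\theta$ is invariant under a conjugate of $K_i$, so it has bounded oscillation. Hence $\theta$ changes by a bounded amount between $W_2$ and $W_{k-1}$. On the remaining parts of the cluster $\hat u$ changes by a bounded amount and $\varphi$ drops by at most $2\kappa'$.

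So each cluster lowers $\theta$ by at most a constant, while each gap raises it by at least $\kappa R-\kappa'$. For large $R$ we get $\theta(g)>0$.
\end{proof}

Let $E\subset G_0$ be finite. The elements of $G$ that are $G_0$-conjugate to positive powers of elements of $E$ form an orbit set $\cO_E$. A class on $G$ is \emph{$E$-positive} if it is positive on $\cO_E$.

\begin{prop}\label{good}
If $G_0$ has an $E$-positive fibred class, then some finite index subgroup has an $E$-positive fibred class for which all minimal suspensions are good.
\end{prop}

\begin{proof}
Let $\varphi$ be $E$-positive and fibred on $G$, and fix a colour $c$. We construct an $E$-positive fibred class on a finite index subgroup which agrees with $\varphi$ on subgroups elliptic on $T_c$, and for which all other minimal suspensions are good. Doing this for each colour in turn proves the proposition.

Let $P_1,\dots,P_n$ represent the minimal suspensions that are not elliptic on $T_c$. Choose maps $f_\pm$ for $G$ and $f^i_\pm$ for $P_i$. Let $\cO^+$ be the set of closed orbits of $f_+$. Let $\cO^-$ consist of $\cO_E$ and the conjugates of the inverses of closed orbits of $f_-$ and of the $f^i_-$. Call an element \emph{generic} if it is not commensurable with an element of $\cO_E$, and if it and its inverse satisfy Lemmas \ref{att} and \ref{finite} for all these maps. A generic element of $P_i$ is a closed orbit of $f_\pm$ exactly when it is a closed orbit of $f^i_\pm$.

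\emph{Step 1: the groups $K_i$.} If $P_i$ is good, let $a\in P_i$ be a generic witness of this, hyperbolic on $T_c$. Put $\alpha=a^N$ and $K_i=\langle\alpha\rangle$. Then $K_i\cap\cO^+=\emptyset$.

If $P_i$ is not good, take a generic $a$, hyperbolic on $T_c$, such that $a^{-1}$ is a closed orbit of $f^i_-$. Then $a$ is a closed orbit of $f^i_+$. By Lemma \ref{asym}, $f^i_+$ has a closed orbit $b_0$ no power of which is a closed orbit of $f^i_-$. By Lemma \ref{concat}, $f^i_+$ has a generic closed orbit $b$ which follows $a$ and $b_0$, is hyperbolic on $T_c$, and is not commensurable with $a$. By (F), no power of $b$ is a closed orbit of $f^i_-$. So $|\Att(b^{-1})|=1$, and no power of $b$ lies in $\cO^-$.

Both $a$ and $b$ lie in $\cO^+$. After conjugating $b$ in $P_i$, their directed lines for $f_+$ share a node $v$, by (F) and the uniqueness in Lemma \ref{att}. Pass to powers with $\varphi(a)=\varphi(b)$, and put $\alpha=a^N$, $\beta=b^N$, $K_i=\langle\alpha,\beta\rangle$.

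For large $N$, a cyclically reduced word in $\alpha,\beta$ follows $a^{\pm1}$ or $b^{\pm1}$ according to the letters that it contains. Therefore:
\begin{itemize}
\item all non-trivial elements of $K_i$ avoid the finitely many non-generic classes;
\item an element of $K_i\cap\cO^+$ is conjugate in $K_i$ to a positive word;
\item an element of $K_i\cap\cO^-$ is conjugate in $K_i$ to a positive power of $\alpha$.
\end{itemize}

Let $W_i$ be the union of the $K_i$-translates of the directed paths from $v$ to $\alpha v$ and to $\beta v$. By uniqueness, a directed line that is invariant under a non-trivial element of $K_i$ is a concatenation of such paths. All nodes in $K_iv$ have the same height modulo $\varphi(\alpha)$. It follows that every cycle of the finite graph $K_i\backslash W_i$ passes through $v$, and that the only first-return loops at $v$ are $\alpha$ and $\beta$.

\emph{Step 2: a segment in the invariant.} Apply Proposition \ref{peak} to $\cO^+\cup\cO^-$, with $R$ so large that the graphs $xW_i$ for distinct active cosets are disjoint. For $0\le s\le1$ define $u^s$ on each $K_i$ by $u^s(\alpha)=s$ and $u^s(\beta)=-1$. Put
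\[
\omega_s=\theta+\varepsilon\,\widehat{u^s}\in H^1(G';\mathbb R),
\]
with $\varepsilon>0$ small and rational. We claim that $\omega_s\in\Sigma(G')$ for every $s$.

The cellular chain complex of the universal cover of the mapping torus of $f_+$ is the mapping cone of $1-J$. Here $J$ sends a node to the signed sum of the ends of the arrows leaving it. So it suffices to invert $1-J$ over the Novikov ring of $\omega_s$.

The class $\theta$ is non-negative on the cycles of the transition graph for $G'$. By Step 1, the arrows that lie on cycles with $\theta=0$ are exactly those of the active graphs $xW_i$. By linear programming duality, $\theta$ is represented by an equivariant function on the nodes which is constant along these arrows and increases by at least some $\delta>0$ along all others. Write $J=J_0+J_1$ accordingly.

On $W_i$, the operator $1-J_0$ is a matrix over $\Z K_i$. Eliminating the nodes other than $v$ reduces it to the single entry
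\[
1\pm\alpha\pm\beta=\pm\beta\,(1\pm\beta^{-1}\pm\beta^{-1}\alpha).
\]
Since $u^s(\beta^{-1})\geq1$ and $u^s(\beta^{-1}\alpha)\ge1$, this entry is inverted by a geometric series. Hence $1-J_0$ has an inverse over the Novikov ring. This inverse preserves $\theta$ and lowers $\widehat{u^s}$ by at most a constant independent of $s$. For small $\varepsilon$, the operator $(1-J_0)^{-1}J_1$ raises $\omega_s$ by at least $\delta/2$. So $1-J$ is invertible, and the claim follows.

\emph{Step 3: the new fibration.} On $\cO^-\cap G'$ the class $\theta$ is non-negative, and $\widehat{u^1}$ is positive wherever $\theta$ vanishes. So $\omega_1$ is positive on $\cO^-\cap G'$ for small $\varepsilon$. In particular $\omega_1$ is $E$-positive. Also $-\omega_1\in\Sigma(G')$, by the argument of Step 2 applied to $f_-$ with $J_0=0$. Thus $\omega_1$ is fibred. It agrees with $\varphi$ on subgroups elliptic on $T_c$.

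Every other minimal suspension is commensurable with some $P=G'\cap xP_ix^{-1}$, where $xK_i$ is active. By Lemma \ref{base}, $\omega_s|_P\in\Sigma(P)$ for rational $s$. The component of $\omega_1|_P$ is a rational polyhedral cone, so the segment cannot leave it. Hence $\omega_0$ is positive on the closed orbits of a train track map for $\omega_1|_P$.

On the other hand, the component of $-\omega_1|_P$ is the cone defined by the lift of $f^i_-$. It does not contain $-\omega_0|_P$, because $\omega_0$ vanishes on a power of $x\alpha x^{-1}$. By (D), a train track map for $-\omega_1|_P$ has a closed orbit $\gamma^{-1}$ with $\omega_0(\gamma)\le0$. No power of $\gamma$ is then a closed orbit for $\omega_1|_P$, so $P$ is good for $\omega_1$.
\end{proof}

Call an epimorphism $\omega:G\to\Z$ \emph{expanding} if $\omega\in\Sigma(G)$ and $\omega$ is not fibred on any suspension in $G$.

\begin{prop}\label{expanding}
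If $G_0$ has an $E$-positive fibred class, then some finite index subgroup has an $E$-positive expanding character.
\end{prop}

\begin{proof}
Take $G$ and $\varphi$ from Proposition \ref{good}, and let $P_1,\dots,P_n$ represent all minimal suspensions. We use $\cO^+$, $f_-^i$ and genericity as in the previous proof. Number the colours $1,\dots,m$. The \emph{level} of a suspension is the least $c$ such that it is not elliptic on $T_c$. In each $P_i$ choose a generic witness $\gamma_i$ of goodness that is hyperbolic on the tree of its level.

Let $\cO_c$ consist of $\cO^+$, $\cO_E$, and the conjugates of the inverses of closed orbits of those $f^i_-$ with $P_i$ of level at most $c$. By downward induction on $c$, we find a rational class on a finite index subgroup which is positive on $\cO_c$ and is not fibred on any minimal suspension of level greater than $c$. For $c=m$ take $\varphi$.

Suppose that we have such a class for some $c\ge1$. Apply Proposition \ref{peak} to it, with the tree $T_c$ and the orbit set $\cO_c$. As suspensions take all lifts of the $P_i$ of level $c$, with cyclic subgroups generated by powers of the corresponding conjugates of $\gamma_i$. The resulting class $\theta$ is non-negative on $\cO_c$, and vanishes there only on conjugates of powers of these $\gamma_i$. By Lemmas \ref{att} and \ref{finite}, such elements do not lie in $\cO_{c-1}$.

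Nothing has changed on suspensions of level greater than $c$, since they are elliptic on $T_c$. On each lift $P$ of a $P_i$ of level $c$, the class $-\theta$ is non-negative on the closed orbits of the lifted map $f^i_-$ and vanishes on one of them. By (D) it lies on the boundary of a component of $\Sigma(P)$, so it is not in $\Sigma(P)$. This completes the induction.

For $c=0$ the class is $E$-positive and positive on $\cO^+$. So it lies in $\Sigma$, as in Step 2 above with $J_0=0$. If it were fibred on a suspension, it would be fibred on a minimal one, by Lemma \ref{base}. Now rescale it.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{three}}]
The group is cocompactly cubulated by Hagen and Wise \cite{HaW}, so it has a finite index subgroup $G_0$ as above. Let $\omega$ be an expanding character, $F$ any base, and $\psi(y)=t^{-1}yt$. If a power of $\psi$ sent a non-trivial free factor of $F$ onto a conjugate of itself, we would obtain a suspension on which $\omega$ is fibred. So $\psi$ is not surjective and has no non-trivial fixed free factor system. By Mutanguha's structure theorem \cite{Mu2}, such an endomorphism is induced by an expanding graph immersion.
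\end{proof}

\section{The case of zero Euler characteristic}

Let $\Gamma$ be as in Theorem \ref{two}, with $\chi(\Gamma)=0$. The Feighn--Handel presentation, applied with both signs, shows that a free-by-cyclic subgroup of finite index has a finitely generated kernel. By \cite{HaW} this subgroup is cocompactly cubulated, and then so is $\Gamma$, by the boundary criterion \cite{BW}. Thus $\Gamma$ acts freely and cocompactly on a CAT(0) cube complex $\tX$. By \cite{CS} we may assume that each half-space contains points arbitrarily far from its wall. Choose a finite index subgroup $G_0=F_n\rtimes\Z$ such that $X=G_0\backslash\tX$ is clean.

\begin{lem}\label{qc}
Let $\omega:G\to\Z$ be expanding, and let $F$ be a base of least rank, with stable letter $t$. Then $U=\bigcup_{k\ge0}Ft^{-k}$ is quasiconvex in $G$.
\end{lem}

\begin{proof}
As above, $\psi$ is induced by a graph immersion $f:\Theta\to\Theta$. Every finitely generated group between $\psi(F)$ and $F$ is a base, so its rank is at least that of $\psi(F)$. In other words $\psi(F)$ is compressed in $F$. By Jaikin-Zapirain \cite{JZ} it is strongly inert, so
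\[
\sum_{x\in\psi(F)\backslash F/\psi(F)}\overline{\operatorname{rk}}\big(\psi(F)\cap x\psi(F)x^{-1}\big)\le\overline{\operatorname{rk}}\,\psi(F),\qquad \overline{\operatorname{rk}}=\max(\operatorname{rk}-1,0).
\]
The trivial double coset already gives equality. Hence the intersections with $x\notin\psi(F)$ are cyclic. Equivalently, the off-diagonal components of the finite graph $\Theta\times_\Theta\Theta$ have cyclic fundamental groups.

Call a root-free immersed loop \emph{persistent} if all its powers occur as subpaths of paths $f^k(e)$, with $e$ an edge. We claim that there is no such loop. The pullback of a loop under $f$ is a finite union of arcs and circles. So a persistent loop $c_0$ yields persistent loops $c_1,c_2,\dots$ with $f(c_{j+1})=c_j^{k_j}$. These are pairwise distinct, since $G$ has no Baumslag--Solitar subgroups. If $k_j>1$, then $c_{j+1}$ is the root of a loop carried by an off-diagonal component, and this happens for only finitely many $j$. So the lengths of the $c_j$ are eventually non-increasing, a contradiction.

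The universal cover of the mapping torus is made of trees $\Theta_v$, $v\in G/F$. The map $f$ embeds the tree of $v=gF$ in the tree of its parent $gtF$, without decreasing lengths. We regard all these trees as subtrees of their direct limit. The set $U$ corresponds to the trees of $v_0=F$ and its descendants.

The intersection of the trees of two distinct children of a vertex $w$ is the universal cover of an off-diagonal component. So a long path in it contains a high power of one of finitely many loops. By the claim, an edge of any tree at or below the first child meets the tree of the second child in a path of uniformly bounded length in $\Theta_w$.

Define a retraction onto the trees of $v_0$ and its descendants by sending each point of any other tree to the nearest point of $\Theta_{v_0}$. It takes vertical edges to vertical edges or points. The image of an edge in the tree of an ancestor of $v_0$ has length at most one. The image of an edge in the tree of a vertex incomparable with $v_0$ has bounded length, by the previous paragraph. So the retraction is coarsely Lipschitz, and $U$ is quasiconvex.
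\end{proof}

A \emph{half-cylinder} is a neighbourhood of one end in an infinite cyclic cover of a finite cover of $X$.

\begin{prop}\label{cover}
There is an infinite connected covering $Z\to X$ with the following properties. The group $\pi_1Z$ is finitely generated, $Z$ has a compact hyperplane, and outside a compact set $Z$ is a finite union of half-cylinders. Moreover, $\Gamma$ has a finite index normal subgroup $G'$ such that these half-cylinders lie in cyclic covers of $G'\backslash\tX$, and the fundamental group of every connected neighbourhood of an end has an image in $\Gamma$ whose profinite closure contains $[G',G']$.
\end{prop}

\begin{proof}
Let $\omega$, $F$ and $U$ be as in Lemma \ref{qc}. Take the convex hull of a large neighbourhood of the image of $U$ under an orbit map to $\tX$. Let $C_\omega$ be its quotient by $F$. It lies within bounded distance of the ray $\{Ft^{-k}\}$.

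The stabilizers $t^kFt^{-k}$ of the points of this ray increase and exhaust $\ker\omega$. Thus $Ft^{-k}g=Ft^{-k+\omega(g)}$ for each $g\in G$ and all large $k$. So outside a compact set, $C_\omega$ maps isomorphically onto a neighbourhood of the negative end of $\ker\omega\backslash\tX$. It is therefore a core over $X$. Up to a universal sign, its flux is the transfer of $\omega$ to $G_0$.

Let $0\ne z\in H_1(G_0;\mathbb R)$. Since $\Sigma(G_0)$ is open, there is a fibred $\varphi$ with $\varphi(z)>0$. Write $z$ as a positive combination of the classes of a finite set $E\subset G_0$ on which $\varphi>0$. Proposition \ref{expanding} gives an $E$-positive expanding character. Its transfer is positive on $E$, and hence on $z$. So the transfers of expanding characters lie in no closed half-space. Some non-empty finite sum of them, with repetitions allowed, is therefore zero. Let $C$ be the disjoint union of the corresponding cores $C_\omega$.

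No $C_\omega$ is a covering, since $\omega$ is bounded above on $U$. An edge missing at a vertex of $C_\omega$ is dual to a finite hyperplane of $C_\omega^{+1}$. By separability and Lemma \ref{attach}, we may add finitely many cells so that this hyperplane becomes a finite cover of a hyperplane of $X$.

Now apply Proposition \ref{complete} to the enlarged $C$. We may take $X'$ to consist of copies of $G'\backslash\tX$, where $G'$ is normal in $\Gamma$ and lies in the domains of all our characters. Let $Z$ be a component of the resulting covering that meets $C\times_XX'$. It is a union of finitely many complexes with finitely generated fundamental groups and finitely many further cells. So it has the first three properties.

Up to conjugacy, the loops in a neighbourhood of an end generate a group containing $F\cap G'$. In a finite quotient of $G$, the nested conjugate subgroups $t^kFt^{-k}$ have the same image; this observation is also used in \cite{AM}. So the closure of $F\cap G'$ contains $\ker\omega\cap G'$, which contains $[G',G']$.
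\end{proof}

It remains to make the subgroup profinitely dense. Like Margulis and Soifer, we place ping-pong elements in prescribed cosets. We insert them by a compact surgery, which does not affect the ends.

\begin{prop}\label{dense}
There is a finitely generated profinitely dense subgroup $H<\Gamma$ of infinite index such that, outside a compact set, $H\backslash\tX$ is a finite union of half-cylinders in cyclic covers of $G'\backslash\tX$.
\end{prop}

\begin{proof}
Let $S$ be a compact hyperplane of $Z$, and let $Z_+$ be an unbounded component of $Z\setminus S$. Let $W$ be a wall over $S$ and let $B=\pi_1S$. Let $\mathfrak h$ be the half-space of $W$ opposite to a side on which $Z_+$ lies.

The limit set of $\mathfrak h$ has a point outside the limit set of $B$. Choose a small neighbourhood $\Omega$ of this point in $\tX\cup\partial\Gamma$. We may assume that $\Omega\cap\tX\subset\mathfrak h$, that $\Omega$ misses the carrier of $W$, and that $b\Omega\cap\Omega=\emptyset$ for $1\ne b\in B$.

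Let $x_1,\dots,x_r$ be non-trivial generators of $\Gamma$. The normal subgroup $[G',G']$ has full limit set. So each $x_i$ has $[G',G']$-conjugates $y_i$ and $y_i'$ such that all their fixed points are distinct and lie in the interior of $\Omega$. For large $k$, ping-pong shows that
\[
L=\langle B,\ y_i^k,\ (y_i')^{k+1}\ (1\le i\le r)\rangle
\]
is a quasiconvex free product of $B$ and cyclic groups (see \cite{Gi}). It also shows that every element of $L\setminus B$ moves the carrier of $W$ into $B\Omega$.

Let $p\in\mathfrak h$ be a vertex of this carrier. Then $Lp\subset\ell\mathfrak h$ for every $\ell\in L$. So $S\times[0,1]$ embeds in $L\backslash\tX$. The $2r$ new generators are represented there by loops at $p$ which do not cross $S$. By separability of $L$, the union of the carrier and these loops embeds in a finite cover $V$ of $\Gamma\backslash\tX$.

Cut $Z$ and $V$ along their copies of $S$ and reglue crosswise. The result is a covering of $\Gamma\backslash\tX$. Let $H$ be the fundamental group of the component that contains $Z_+$. It has infinite index and the required ends. It is finitely generated: $V$ is compact, and the components of $Z\setminus S$ give the vertex groups in a splitting of a finitely generated group over a finitely generated subgroup.

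The group $H$ contains $\pi_1Z_+$, so its profinite closure contains $[G',G']$. It also contains $y_i^{-k}(y_i')^{k+1}$, which equals $x_i$ modulo $[G',G']$. Hence $H$ is dense.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{two}}]
Necessity is Proposition \ref{negative}. For sufficiency, take $H$ from Proposition \ref{dense} and let $M$ be a maximal subgroup containing it. Since $H$ is profinitely dense, $M$ has infinite index.

Outside a finite set, $H\backslash\Gamma$ is a finite union of half-lines. Far out on each of them, $G'$ acts by translations through a non-zero character. Choose $g\in G'$ on which none of these characters vanishes. Then $\langle g\rangle$ has finitely many orbits on $H\backslash\Gamma$. In each double coset $Hx\langle g\rangle$ that meets $M$ choose an element $m_j\in M$. Then
\[
M=\bigcup_jHm_j\,(M\cap\langle g\rangle),
\]
so $M$ is finitely generated.

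Each element of $[G',G']$ moves finitely many points of $H\backslash\Gamma$, and hence of $M\backslash\Gamma$. Some such element acts non-trivially on $M\backslash\Gamma$, because a finitely generated virtually abelian group has no maximal subgroup of infinite index. By the Jordan--Wielandt theorem \cite[\S3.3]{DM}, an infinite primitive group that contains a non-trivial finitary permutation contains all even finitary permutations.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{one}}]
Cyclic groups have no maximal subgroups of infinite index, so let $\Gamma$ be non-cyclic. It is virtually compact special by \cite{OA}, or by \cite{Wi,Ag} when the relator is $C'(1/6)$. A hyperbolic virtually compact special group of rational cohomological dimension at most 2 is virtually free-by-cyclic, by Kielak and Linton \cite{KL}.

If $\Gamma$ is free, then $\chi(\Gamma)<0$. Otherwise let $\Gamma$ have $n$ generators and relator $v^k$, where $v\neq1$ is not a proper power. Then $\chi(\Gamma)=1-n+1/k$. This vanishes exactly when $n=2$ and $k=1$, and in that case $\Gamma$ is torsion-free. Apply Proposition \ref{negative} and Theorem \ref{two}.
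\end{proof}

\section{Questions}

{\bf Question 1.} Which non-hyperbolic one-relator groups have a finitely generated maximal subgroup of infinite index?

Euler characteristic zero is not enough, as the subgroup separable torus knot groups show.

\medskip\noindent
{\bf Question 2.} Can the subgroup $M$ in Theorem \ref{two} be chosen free? Can it be chosen to contain no non-trivial normal subgroup of $\Gamma$?

Our $M$ is finitely presented by \cite{FH}. It does contain a non-trivial normal subgroup, since $\Gamma$ acts on $\Gamma/M$ through an amenable quotient.

\medskip\noindent
{\bf Question 3.} Let $\Gamma$ be a non-elementary cubulated hyperbolic group that virtually maps onto $\Z$ with finitely generated kernel. Must $\Gamma$ either have a finitely generated maximal subgroup of infinite index or be virtually a closed 3-manifold group?

Proposition \ref{complete} holds in every dimension, so the main thing missing is a substitute for Proposition \ref{expanding} and Lemma \ref{qc}.

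\end{document}
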